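\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bpol}{\mathrm B^{\rm pol}_{\mathbb C,m}}
\newcommand{\bmult}{\mathrm B^{\rm mult}_{\mathbb C,m}}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathsf e}
\newcommand{\cc}{\mathsf c}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Bohnenblust--Hille constants of tetrahedral polynomials]{The Bohnenblust--Hille constants of tetrahedral\\ polynomials are at most $\exp(C\sqrt{\log m})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
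\keywords{Bohnenblust--Hille inequality; Entropy; Optimal transport}

\begin{abstract}
We show that the Bohnenblust--Hille inequality for $m$-homogeneous tetrahedral polynomials, and in particular for complex $m$-linear forms, holds with constant $\exp(C\sqrt{\log m})$. For an arbitrary $m$-homogeneous polynomial it holds with constant $\exp(C(\log\log m)^2)$ once the $\exp(2m\log^4m)$ largest coefficients are omitted. The main tool is a Remez-type inequality along transport rays, which allows us to halve the degree many times for the price of one halving.
\end{abstract}

\maketitle

\section{Introduction}

Put $q_m=\frac{2m}{m+1}$. Bohnenblust and Hille \cite{BH} proved that every $m$-homogeneous polynomial $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\mathbb C^n$ satisfies
\begin{equation}\label{BH}
\Big(\sum_{|\alpha|=m}|a_\alpha|^{q_m}\Big)^{1/q_m}\leq B\,\|P\|_\infty,\qquad \|P\|_\infty=\sup_{\mathbb D^n}|P|,
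\end{equation}
with $B$ independent of $n$. We write $\bpol$ for the least such $B$, and $\bmult$ for the least $B$ valid for $m$-linear forms. These constants control Sidon constants and Bohr radii, and the central question about them is whether they are bounded. The main steps so far have been the following.
\begin{itemize}
\item For polynomials, Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS} obtained $\bpol\leq C^m$. Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} improved this to $\exp(C\sqrt{m\log m})$ and deduced that the Bohr radius of $\mathbb D^n$ is equivalent to $\sqrt{(\log n)/n}$. Recently Pellegrino and Teixeira \cite{PT} proved that $\bpol\leq Cm^C$; in \cite{PT2} they report the exponent $\frac12+o(1)$.
\item For multilinear forms, \cite{BPS} gives $\bmult\leq Cm^{(1-\gamma)/2}$, where $\gamma$ is Euler's constant.
\end{itemize}

A polynomial is \emph{tetrahedral} if it has degree at most one in each variable. Every multilinear form is of this kind. Our main result replaces the power of $m$ by $m^{C/\sqrt{\log m}}$ for this class.

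\begin{theorem}\label{MAIN}
There exists $C>0$ such that, for all $m\geq2$ and $n\geq 1$, every $m$-homogeneous tetrahedral polynomial on $\mathbb C^n$ satisfies \eqref{BH} with $B=\exp(C\sqrt{\log m})$. In particular,
$$\bmult\leq\exp\big(C\sqrt{\log m}\big).$$
\end{theorem}

Our second result needs no assumption on the polynomial.

\begin{theorem}\label{TAIL}
There exists $C>0$ such that, for all $m\geq3$ and $n\geq1$, every $m$-homogeneous polynomial on $\mathbb C^n$ with $\|P\|_\infty\leq1$ satisfies
$$\sum_{|a_\alpha|\leq\exp(-m\log^4m)}|a_\alpha|^{q_m}\leq\exp\big(C(\log\log m)^2\big).$$
\end{theorem}

By Parseval's identity, this sum omits at most $\exp(2m\log^4m)$ coefficients, whatever the dimension. We do not prove boundedness, nor do we improve the bound on $\bpol$ itself. The large coefficients of a general polynomial escape our method, because Lemma \ref{AFFINE} fails when the partial degrees are unbounded.

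\smallskip

We use the scheme of \cite{BPS} in entropic form. The variables are split at random, as in \cite{PT}, and half of them are given random values; for related uses of random restrictions, see \cite{KKLMS}. Blei's inequality then becomes the subadditivity of entropy. The Khintchine constant becomes the information that the values carry about the remaining monomial, and each halving costs a constant factor.

The new point is to divide this information in two. Lipschitz functions of the values barely see the variables which are unlikely to occur in the monomial. The information they miss is bounded, for many halvings at once, by a Remez-type inequality.

Section \ref{SECTORUS} contains two inequalities on the polytorus. Section \ref{SECREVEAL} describes how values are given to the variables, and Section \ref{SECHALF} contains the main estimate. Theorems \ref{TAIL} and \ref{MAIN} are proved in Sections \ref{SECTAIL} and \ref{SECTETRA}. Throughout, $C$ and $c$ are positive absolute constants which may change from line to line. In view of \eqref{BH}, we always assume that $m$ is large.

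\section{Two inequalities on the polytorus}\label{SECTORUS}

We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy, and $D(\nu)$ for the relative entropy of $\nu$ with respect to Haar measure on $\TT^n$. We use freely the chain rules and the Gibbs inequality
$$\int g\,d\nu\leq\log\int e^g+D(\nu).$$
The distance on $\TT^n$ is the maximum of the arc distances between the coordinates, and $W_1$ is the associated Wasserstein distance.

We need McCann's displacement convexity \cite{Mc} in the following form, due to Ohta \cite{Oh}. If a flat torus carries a smooth strongly convex norm, then any two measures of finite entropy are joined by a quadratic Wasserstein geodesic along which $D$ is convex. Such a geodesic moves mass along straight segments \cite[Chapter 7]{Vi}. Choose the norm between $\|\cdot\|_\infty$ and $2\|\cdot\|_\infty$. Given $\nu_0,\nu_1$, we obtain a random pair $(z,v)\in\TT^n\times\mathbb R^n$, with $v$ bounded, such that the laws $\nu_t$ of $ze^{itv}$, $0\leq t\leq 1$, join $\nu_0$ to $\nu_1$ and
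\begin{equation}\label{DC}
D(\nu_t)\leq(1-t)D(\nu_0)+tD(\nu_1),\qquad \E\|v\|_\infty^2\leq4\pi W_1(\nu_0,\nu_1).
\end{equation}

The first lemma is in the spirit of the dimension-free Remez inequalities of \cite{CW,NSV}.

\begin{lemma}\label{REMEZ}
Let $u$ be a polynomial with $\|u\|_\infty\leq1$, and let $k,\Lambda\geq0$. Suppose that $\log|u(w)|\leq k+\Lambda r^2$ whenever $r\geq0$ and $\|w\|_\infty\leq e^r$. Let $q\in[1,2]$ and $R\geq2$, and let $\nu$ be a probability measure on $\TT^n$ with
$$\delta=D\big(\nu\,\big\|\,|u|^q/\|u\|_q^q\big)<\infty .$$
Put $V=-\int\log|u|\,d\nu$. Then there is a $C\Lambda R^2$-Lipschitz function $\phi$ such that $\int e^\phi=1$ and
$$\int\phi\,d\nu\geq D(\nu)-2\delta-C\,\frac{k+V}{\log R}.$$
\end{lemma}

\begin{proof}
By the Gibbs variational principle, the minimax theorem and Kantorovich duality, the maximum of $\int\phi\,d\nu$ over the $L$-Lipschitz functions with $\int e^\phi=1$ equals $\inf_{\nu'}\big(D(\nu')+LW_1(\nu,\nu')\big)$. So let $\nu'$ be such that $\Gamma=D(\nu)-D(\nu')>0$, and apply \eqref{DC} with $\nu_0=\nu$ and $\nu_1=\nu'$.

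The function $F(\lambda)=\E\log|u(ze^{i\lambda v})|$ is subharmonic on $\mathbb C$. It satisfies $F(0)=-V$ and $qF(0)=\log\|u\|_q^q+D(\nu)-\delta$. For $t\in[\frac12,1]$, the Gibbs inequality gives
$$qF(t)\leq\log\|u\|_q^q+D(\nu_t)\leq qF(0)+\delta-\Gamma/2 .$$
On $|\lambda|=R$ we have $F\leq k+4\pi\Lambda R^2W_1(\nu,\nu')$. Let $\omega$ be the harmonic measure of this circle, seen from $0$ in $\{|\lambda|<R\}\setminus[\frac12,1]$. Then $\omega/(1-\omega)\leq C/\log R$, and subharmonicity yields
$$0\leq\omega\big(k+V+4\pi\Lambda R^2W_1(\nu,\nu')\big)+(1-\omega)(\delta-\Gamma/2)/q .$$
Hence $\Gamma\leq2\delta+C(k+V)/\log R+C\Lambda R^2W_1(\nu,\nu')$, as required.
\end{proof}

The second lemma says that the modulus of a tetrahedral polynomial cannot resemble the indicator function of a small set. Its proof makes complex an adapted drift of the kind used in \cite{Le}.

\begin{lemma}\label{AFFINE}
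There exists $c_0\in(0,1)$ with the following property. Let $u\neq0$ be a tetrahedral polynomial with values in a Hilbert space, such that $|u|\leq1$ on $\TT^n$, and let $\mu=|u|^2/\|u\|_2^2$. For every probability measure $\nu$ on $\TT^n$,
$$\int\log|u|^2\,d\nu\leq c_0\log\|u\|_2^2+C\,D(\nu\|\mu).$$
\end{lemma}

\begin{proof}
We may assume that $\delta=D(\nu\|\mu)$ is finite. Let $z$ have law $\nu$, and let $\nu_i$ be the law of $z_i$ given $z_1,\dots,z_{i-1}$. Let $\varepsilon_i$ be the mean of $\nu_i$, and $Q=\E\sum_i|\varepsilon_i|^2$. Put
$$z_i(\lambda)=z_i\exp\big(\lambda(\varepsilon_i\bar z_i-\bar\varepsilon_iz_i)\big),\qquad F(\lambda)=\E\log|u(z(\lambda))|^2 .$$
Then $F$ is subharmonic, $F\leq0$ on $\mathbb R$, and $F(0)=\log\|u\|_2^2+D(\nu)-\delta$. We claim that
\begin{equation}\label{DRIFT}
F(\lambda)\leq F(0)+\delta+(2\operatorname{Re}\lambda+C|\lambda|^2)Q\qquad(|\lambda|\leq1/4).
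\end{equation}

Let $M_i=\|u(z_1(\lambda),\dots,z_i(\lambda),\cdot)\|_2^2$. Given $z_1,\dots,z_{i-1}$, we have $M_i=\|a+bz_i(\lambda)\|^2$ for vectors $a,b$ with $\|a\|^2+\|b\|^2=M_{i-1}$. Consider the density $w=1-2\operatorname{Re}(\lambda\varepsilon_i\bar z_i)\geq\frac12$ on the circle. Since
$$z_i(\lambda)=z_i+\lambda\varepsilon_i-\lambda\bar\varepsilon_iz_i^2+O(|\lambda\varepsilon_i|^2),$$
both $\int z_i(\lambda)w$ and $\int|z_i(\lambda)|^2w-1$ are $O(|\lambda\varepsilon_i|^2)$. Thus $\int M_iw\leq(1+C|\lambda\varepsilon_i|^2)M_{i-1}$. Moreover,
$$-\int\log w\,d\nu_i\leq(2\operatorname{Re}\lambda+C|\lambda|^2)|\varepsilon_i|^2 .$$
The Gibbs inequality for $\log(M_iw)$ now gives
$$\int\log M_i\,d\nu_i\leq\log M_{i-1}+D(\nu_i)+(2\operatorname{Re}\lambda+C|\lambda|^2)|\varepsilon_i|^2 .$$
Summing over $i$ proves \eqref{DRIFT}.

The subharmonic function $F(\lambda)-F(0)-2Q\operatorname{Re}\lambda$ vanishes at $0$. For $r\leq\frac14$, it is at most $\delta+CQr^2$ on $|\lambda|=r$, and at most $-F(0)-Qr$ on $[r/2,r]$. The harmonic measure of this slit from $0$ is a positive constant independent of $r$. Fixing $r$ small enough, we get
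\begin{equation}\label{GAP}
F(0)\leq C\delta-cQ .
\end{equation}

The conditional densities of $\mu$ have the form $\mu_i=1+2\operatorname{Re}(\bar e_iz_i)$, with mean $e_i$. By Pinsker's inequality, $\E\sum_i|e_i-\varepsilon_i|^2\leq2\delta$. Therefore
$$F(0)-\log\|u\|_2^2=\E\sum_i\log\mu_i\leq2\,\E\sum_i|e_i||\varepsilon_i|\leq3Q+2\delta .$$
Eliminating $Q$ between this and \eqref{GAP} proves the lemma.
\end{proof}

\section{Revealing the variables}\label{SECREVEAL}

For a multi-index $\alpha$, let $|\alpha|$ be its degree and $\#\alpha$ the size of its support. For $U\subset\{1,\dots,n\}$, let $\alpha_U$ be the multi-index equal to $\alpha$ on $U$ and to $0$ elsewhere. If $\alpha$ is random, a \emph{part} of $\alpha$ is a multi-index $\alpha_\Gamma$, where $\Gamma$ is any random set. Given $\alpha$, a part has entropy at most $\E\#\alpha$. We shall often use that
\begin{equation}\label{EXP}
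\E e^Y\leq K,\quad K\geq 1\quad\Longrightarrow\quad\|Y^+\|_2\leq\log K+2 .
\end{equation}

Let $P$ be $m$-homogeneous with $\|P\|_\infty\leq1$. Let $b$ be its largest degree in a single variable, and put $\eta=1+\log b$. Write
$$P=\sum_\beta P_{U,\beta}(z_{U^c})z^\beta,$$
where $\beta$ is supported in $U$. Let $\mu_U$ be the measure on pairs $(\beta,z)$, $z\in\TT^{U^c}$, with density $|P_{U,\beta}(z)|^2$. Its mass is $\|P\|_2^2\leq1$.

A \emph{state} with hidden set $U$ is a random pair $(\alpha_U,z)$ whose law has a density with respect to $\mu_U$. We denote by $\ell$ the logarithm of this density, evaluated at the state. Note that $\E\ell\geq0$. We start with all variables hidden, so that $\ell=\ell_0=\log(\pi(\alpha)/|a_\alpha|^2)$, where $\pi$ is the law of $\alpha$.

To \emph{reveal} a variable $i\in U$, put $U'=U\setminus\{i\}$. Given everything that precedes, draw $z_i$ with the density $\kappa_i$ proportional to $|P_{U',\alpha_{U'}}(z,\cdot)|^2$. By Parseval's identity, this Markov kernel sends $\mu_U$ to $\mu_{U'}$. So, for the chain started from $\mu_U$, a later density is a conditional expectation of an earlier one. If $\ell'$ comes after $\ell$, it follows that
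\begin{equation}\label{MART}
\E e^{\ell'-\ell}\leq1,\qquad\ell'\leq\operatorname{ess\,sup}\ell .
\end{equation}

Let $p_i$ and $\pi_i$ be the conditional probabilities of $\{\alpha_i\neq0\}$ given $(\alpha_{U'},z)$, under $\mu_U$ and under the true law respectively. Let $\delta_i$ be the relative entropy of the true conditional law of $\alpha_i$ with respect to the other. By the chain rule, revealing $i$ lowers $\E\ell$ by $\E\delta_i$.

We have $\kappa_i=|\sqrt{1-p_i}+g|^2$ with $\|g\|_2^2=p_i$, and $\kappa_i\leq b+1$. Hence
\begin{equation}\label{KERNEL}
\|\kappa_i-1\|_1\leq4\sqrt{p_i},\qquad D(\kappa_i)\leq C\eta\,\|\sqrt{\kappa_i}-1\|_2^2\leq C\eta p_i .
\end{equation}
Since $\delta_i\geq(\sqrt{p_i}-\sqrt{\pi_i})^2$, for every $\tau\geq0$ we also have
\begin{equation}\label{HELL}
p_i\one_{p_i>\tau}\leq4\pi_i\one_{\pi_i>\tau/4}+4\delta_i .
\end{equation}
Consequently, if we reveal a set $A$, the information that $z_A$ carries about $\alpha$ and the past, conditionally on any function of these, is at most
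\begin{equation}\label{INFO}
\E\sum_{i\in A}D(\kappa_i)\leq C\eta\Big(\E|\alpha_A|+\E\sum_{i\in A}\delta_i\Big).
\end{equation}

The order of revelation will depend on auxiliary random sets which are independent of $\alpha$. Densities are always computed conditionally on these sets. In Section \ref{SECTETRA} the order may, for some time, also depend on coordinates of $\alpha$ which stay hidden during that time. We then argue separately for each of their values, and nothing above changes.

We first prove a rough inequality, whose merit is that it applies to parts.

\begin{lemma}\label{ROUGH}
Every part $\beta$ of $\alpha$ satisfies $H(\beta)\leq\E[\#\beta\,\ell_0]+Cm\log^2(2m)$. This holds for all $m\geq1$.
\end{lemma}

\begin{proof}
Suppose that the law of a random variable $\xi$, given $(\alpha,\beta)$, has density at most $K$ with respect to a fixed probability measure. Then conditioning on $\xi$ lowers $H(\beta)$ by at most $\log K$, and it adds to $\ell_0$ a variable $Y$ with $\E e^Y\leq K$. Taking $\xi=\#\alpha$ and using \eqref{EXP}, we may assume that $r=\#\alpha$ is constant. We prove the inequality with the error term $Cm\log(2m)(1+\lceil\log_2r\rceil)$, by induction on $r$.

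Let $r=1$. Averaging each variable over the $m$-th roots of unity shows that $\sum_{\#\alpha=1}|a_\alpha|\leq1$. Hence $H(\beta)\leq\log2+\E[\#\beta\log(1/|a_\alpha|)]$. Also $\E\exp(\log(1/|a_\alpha|)-\ell_0)\leq1$, and \eqref{EXP} concludes.

Let $r\geq2$. Choose $B$ uniformly among the sets containing exactly $\lfloor r/2\rfloor$ points of the support of $\alpha$. Put $d=|\alpha_B|$ and condition on $\xi=(B,d)$, for which $K=(m+1)^2$. We may now replace $P$ by its component of degree $d$ in the variables of $B$, which has norm at most $1$.

Draw $z\in\TT^{B^c}$ all at once, with density $\kappa$ proportional to $|P_{B,\alpha_B}|^2$. Then \eqref{MART} still holds. Homogeneous polynomials $u$ of degree at most $m$ satisfy
\begin{equation}\label{HYPER}
\|u\|_2\leq(2/q)^{m/2}\|u\|_q\qquad(1\leq q\leq2),
\end{equation}
see \cite[Theorem 9]{Ba}. Differentiating at $q=2$ gives $D(\kappa)\leq m$. So conditioning on $z$ lowers the entropy of $\beta_B$ by at most $m$. It adds to $\ell$ a variable $Y$ with $\E e^Y\leq1$, namely minus the logarithm of the density of $z$.

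Apply the induction hypothesis to $P(\cdot,z)$, and then argue in the same way for $B^c$. Since $H(\beta|\xi)\leq H(\beta_B|\xi)+H(\beta_{B^c}|\xi)$, the error term is at most the sum of those for the two halves, whose degrees add up to $m$, plus $Cm\log(2m)$.
\end{proof}

Take $\beta=\alpha$, and $\pi$ proportional to $|a_\alpha|^{q_r}$ on $\{\#\alpha=r\}$. This gives
\begin{equation}\label{ROUGHNORM}
(r+1)\log\sum_{\#\alpha=r}|a_\alpha|^{q_r}\leq Cm\log^2(2m).
\end{equation}

\begin{corollary}\label{END}
Let $(\alpha_U,z)$ be a state, and put $r=\#\alpha_U$ and $d=|\alpha_U|$. Suppose that $k\geq2$, $\E d\leq k$, $\E r^2\leq2k^2$ and $\E[d\log^2(2+d)]\leq Ck\log^2k$. Then every part $\beta$ of $\alpha_U$ satisfies
$$H(\beta\,|\,z,\text{auxiliary sets})\leq\E[\#\beta\,\ell]+Ck\log^2k .$$
\end{corollary}

\begin{proof}
Let $g$ be the density of $(z,d)$. Given $(z,d)$, apply Lemma \ref{ROUGH} to the $d$-homogeneous component of $P(\cdot,z)$; the logarithmic density is then $\ell-\log g$. We have $H(d)\leq C\log k$. Since $\E[g^{-1}(1+d)^{-2}]\leq2$, \eqref{EXP} gives $\|(\log 1/g)^+\|_2\leq C\log k$. The Cauchy--Schwarz inequality concludes.
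\end{proof}

\section{Many halvings for the price of one}\label{SECHALF}

Let $h$ be large, and put $h_0=c_0h/30$ and $\tau=e^{-h_0}$. Consider a state whose hidden set is a disjoint union $N\cup V_0$, with $\E|\alpha_{V_0}|\leq k_0$. The set $N$ stays hidden throughout this section. Let $\cF_0$ be generated by the auxiliary sets used so far, by $\alpha_N$ and by the revealed values. We assume that $N$ and $V_0$ are $\cF_0$-measurable.

For $s=0,\dots,T-1$, split $V_s=V_{s+1}\sqcup A_s$ by independent fair coins, and reveal $A_s$ in increasing order. Let $\cF_s'$ be generated by $\cF_s$ and this splitting, and let $\cF_{s+1}$ be generated by $\cF'_s$ and $z_{A_s}$. Put
$$k_s=2^{-s}k_0,\qquad\Delta_s=\E\sum_{i\in A_s}\delta_i,\qquad\Delta=\sum_{s<T}\Delta_s,$$
and assume that $k_T\geq1$. Let $\Gamma_s$ be the set of $j\in V_{s+1}$ such that $\PP(\alpha_j\neq0\,|\,\cF_s',\alpha_{A_s})>\tau^2$. We define
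$$\ee_s=\frac{H(\alpha_{V_s}|\cF_s)}{k_s},\qquad\sigma_s=\frac{I(\alpha_{A_s};\alpha_{V_{s+1}}|\cF_s')}{k_s},\qquad \theta_s=\frac{\E\#\alpha_{\Gamma_s}}{k_{s+1}} .$$
Since the two halves are exchangeable,
\begin{equation}\label{SPLIT}
H(\alpha_{V_{s+1}}|\cF_s')=k_{s+1}(\ee_s+\sigma_s).
\end{equation}

\begin{lemma}\label{LIKELY}
We have
\begin{equation}\label{HARD}
\E\sum_{i\in A_s}p_i\one_{p_i>\tau}\leq Ck_s\Big(\theta_s+\frac{\sigma_s+\eta}{h_0}\Big)+C\eta\Delta_s .
\end{equation}
Moreover, every part $\gamma$ of $\alpha_{\Gamma_s}$ satisfies
\begin{equation}\label{CHEAP}
H(\alpha_{V_{s+1}}|\gamma,\cF_s')\geq k_{s+1}(\ee_s-\sigma_s-C)-2h_0\,\E\#\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_s$ and $B=V_{s+1}$. All entropies below are conditional on $\cF'_s$ and are then averaged. Let $\rho_i=\PP(\alpha_i\neq0|\cF_s',\alpha_B)$. By exchangeability,
$$\E\sum_{i\in A}\pi_i\one_{\rho_i>\tau^2}=k_{s+1}\theta_s .$$
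If $\rho_i\leq\tau^2$ and $\pi_i>\tau/4$, the binary relative entropy of $\pi_i$ with respect to $\rho_i$ is at least $\pi_i\log(\pi_i/e\rho_i)\geq h_0\pi_i/2$. So the expected sum of these $\pi_i$ is at most $2/h_0$ times
$$\sum_{i\in A}I(\alpha_i;\alpha_{>i},z_{<i}|\alpha_B)=\Big(\sum_{i\in A}H(\alpha_i|\alpha_B)-H(\alpha_A|\alpha_B)\Big)+\sum_{l\in A}I(\alpha_{>l};z_l|z_{<l},\alpha_B).$$
Here all indices run over $A$, and the identity is the chain rule. The last sum is bounded by \eqref{INFO}.

Given the position of the other variables, $i$ is equally likely to lie in $A$ or in $B$. Hence, on average,
$$\sum_{i\in A}H(\alpha_i|\alpha_B)=\sum_{i\in B}H(\alpha_i|\alpha_{B\setminus\{i\}})\leq H(\alpha_B)=H(\alpha_A).$$
The term in brackets is therefore at most $k_s\sigma_s$, and \eqref{HARD} follows from \eqref{HELL}.

For \eqref{CHEAP}, we use $H(\alpha_B|\gamma)\geq H(\alpha_B|\alpha_A)-H(\gamma|\alpha_A)$. The first term equals $k_{s+1}(\ee_s-\sigma_s)$. Compare the law of $\gamma$ with the product measure on $\Gamma_s$ which gives weight $1$ to the exponent $0$ and weight $\tau^22^{-l}$ to an exponent $l\geq1$. This gives
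$$H(\gamma|\alpha_A)\leq2h_0\E\#\gamma+\E|\gamma|+\tau^2\E\operatorname{card}\Gamma_s,$$
and each of the last two terms is at most $k_s$.
\end{proof}

Fix $0\leq s<t\leq T$. For $s<r\leq t$, let $\cH_r$ be generated by $\cF_s'$ and $V_{s+1},\dots,V_r$. Let $\nu$ be the law of $\zeta=z_{V_s\setminus V_t}$ given $\cH_t$ and $\alpha_{V_t}$. Let $u$ be the coefficient $P_{N\cup V_t,\alpha_{N\cup V_t}}$, viewed as a polynomial in $\zeta$. Here is our main estimate.

\begin{proposition}\label{TRANSFER}
Assume that
\begin{itemize}
\item[(a)] $T\leq h_0/20$ and $\eta^2\Delta\leq Ck_T$;
\item[(b)] $|P(w)|\leq Ce^{4k_0x+x^2}$ whenever $x\geq0$, $|w_j|\leq e^x$ on $V_0$ and $|w_j|\leq1$ elsewhere;
\item[(c)] $-\E\log|u(\zeta)|\leq Chk_t$, and $\E D\big(\nu\,\big\|\,|u|^q/\|u\|_q^q\big)\leq Ck_t$ for some $q\in[1,2]$, which may depend on $\alpha_{V_t}$.
\end{itemize}
Let $X,Y$ be parts of $\alpha_{V_{s+1}}$ determined by $\alpha$ and $\cF_s'$. Then
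$$\frac{H(X_{V_t}|Y_{V_t},\cF_t)}{k_t}\geq\frac{H(X|Y,\cF_s')}{k_{s+1}}-\cL,\qquad\text{where}\quad\cL=C+C\eta\sum_{r<T}\Big(\theta_r+\frac{\sigma_r+\eta}{h_0}\Big).$$
\end{proposition}

\begin{proof}
By a \emph{code} at stage $r$ we mean an $\cH_r$-measurable function $\cc(x,y,z_{V_s\setminus V_r})\in[0,\infty]$, where $x,y$ are multi-indices supported in $V_r$, such that $\sum_xe^{-\cc}\leq1$ identically. It is $L$-Lipschitz if, for each $(x,y)$, it is either $L$-Lipschitz in $z$ or identically infinite. We write $\E\cc$ for its mean at $(x,y)=(X_{V_r},Y_{V_r})$.

\smallskip
\emph{A Lipschitz code at stage $t$.} By (b), Lemma \ref{REMEZ} applies to $u$ and $\nu$ with $k=Ck_t$, $\Lambda=5k_0^2/k_t$ and $R=e^{h_0/8}$. It gives a function $\phi$ with Lipschitz constant $L=C4^Te^{h_0/4}k_t$. At the cost of an error $1$, we may pick $\phi$ measurably in a countable set. By (c),
$$\E\big[D(\nu)-\phi(\zeta)\big]\leq Ck_t .$$

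Work conditionally on $\cH_t$, and let $M=(\alpha_{V_t},X_{V_t},Y_{V_t})$. Let $\widetilde\PP$ be the law of $(M,\zeta)$ under which $M$ keeps its distribution and $\zeta$ has conditional density $e^\phi$. The mean relative entropy of the true law with respect to $\widetilde\PP$ is
$$\E\big[D(\nu)-\phi(\zeta)\big]+I(M;\zeta|\alpha_{V_t},\cH_t)\leq Ck_t,$$
because $H(M|\alpha_{V_t})\leq2k_t$. Then $\cc_t=-\log\widetilde\PP(x|y,\zeta)$ is a $2L$-Lipschitz code, and the chain rule gives
\begin{equation}\label{CODE}
\E\cc_t\leq H(X_{V_t}|Y_{V_t},\cF_t)+Ck_t .
\end{equation}

\emph{Removing a layer of values.} Let $\cc_r$ be a code at stage $r$ with Lipschitz constant $L_r=2Lk_r/k_t$. Put $A=A_{r-1}$ and
$$\cc_r'=-\log\int e^{-\cc_r}\,dz_A .$$
This is again an $L_r$-Lipschitz code.

Define $z'\in\TT^A$ as follows. If $p_i>\tau$, let $z_i'=z_i$. Otherwise let $z_i'$ be the image of $z_i$ under the increasing map of the arguments which sends $\kappa_i$ to Haar measure. By \eqref{KERNEL}, the distance between $z_A$ and $z'$ is at most $C\sqrt\tau$. Given $\alpha$ and everything before the layer, the law of $z'$ has mean relative entropy at most $\E\sum_{i\in A}D(\kappa_i)\one_{p_i>\tau}$, by the chain rule and convexity. The Gibbs inequality at $z'$ gives
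$$\E\cc_r'\leq\E\cc_r+CL_r\sqrt\tau+C\eta\,\E\sum_{i\in A}p_i\one_{p_i>\tau} .$$
By (a) and \eqref{HARD},
\begin{equation}\label{LAYER}
\frac{\E\cc_r'}{k_r}\leq\frac{\E\cc_r}{k_r}+Ce^{-h_0/8}+C\eta\Big(\theta_{r-1}+\frac{\sigma_{r-1}+\eta}{h_0}\Big)+\frac{C\eta^2\Delta_{r-1}}{k_T}.
\end{equation}

\emph{Undoing a splitting.} Suppose that $r>s+1$, and let $\cc'_B$ be the code $\cc_r'$ obtained when $V_r=B$. Define $\cc_{r-1}$ as the average, over all splittings $V_{r-1}=B\sqcup B'$, of
$$\cc'_B(x_B,y_B,z)+\cc'_{B'}(x_{B'},y_{B'},z).$$
By convexity of the exponential, this is a code at stage $r-1$. Its Lipschitz constant is $2L_r=L_{r-1}$. Since the splitting is independent of $\alpha$ and $\cF_{r-1}$, we have $\E\cc_{r-1}/k_{r-1}=\E\cc'_r/k_r$.

We repeat these two operations until we reach $\cc'_{s+1}$. This code is $\cF_s'$-measurable, so its mean is at least $H(X|Y,\cF_s')$. It remains to combine \eqref{CODE} with the inequalities \eqref{LAYER}.
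\end{proof}

\section{The small coefficients of a homogeneous polynomial}\label{SECTAIL}

From now on, $S$ is an integer such that $k=2^{-S}m$ lies in $[\log^5m,2\log^5m]$. We put
$$\lambda_\alpha=-\frac{\log|a_\alpha|^2}{m+1},\qquad\text{so that}\qquad|a_\alpha|^{q_m}=e^{-m\lambda_\alpha}=|a_\alpha|^2e^{\lambda_\alpha}.$$
To estimate $Z=\sum_{\alpha\in\cE}|a_\alpha|^{q_m}$ for a set $\cE$ of multi-indices, we may assume that $Z\geq1$. We then give $\alpha$ the law $|a_\alpha|^{q_m}/Z$ on $\cE$, for which
\begin{equation}\label{GIBBS}
\ell_0=\lambda_\alpha-\log Z,\qquad H(\alpha)=m\,\E\lambda_\alpha+\log Z .
\end{equation}

\begin{proposition}\label{SMALL}
If $\|P\|_\infty\leq1$ and $n\|P\|_2^2\leq e^{Cm^2}$, then
$$\sum_{\lambda_\alpha\geq\log^4m}|a_\alpha|^{q_m}\leq\exp\big(C(\log\log m)^2\big).$$
\end{proposition}

\begin{proof}
Put $\lambda_*=-\log\|P\|_2^2$. The terms with $\lambda_\alpha\leq\lambda_*$ contribute at most $1$, and so do those with $\lambda_\alpha\geq\log n$. The remaining range has length at most $Cm^2$. Up to a factor $C\log m$, we may therefore assume that
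$$h\leq\lambda_\alpha\leq\min(2h,\lambda_*+Cm^2)\quad\text{on }\cE,\qquad h\geq\log^4m .$$
By Lemma \ref{ROUGH} and \eqref{GIBBS},
$$\E[(m-\#\alpha)\lambda_\alpha]+(1+\E\#\alpha)\log Z\leq Cm\log^2m .$$
Hence $\E(m-\#\alpha)\leq Cm/\log^2m$ and $\log Z\leq C\log^2m$. In particular $h/2\leq\ell_0\leq2h$. By Markov's inequality we may also assume, at the cost of a factor $2$, that $\#\alpha\geq m/2$ on $\cE$.

Run the process of Section \ref{SECHALF} with $N=\emptyset$, $V_0=\{1,\dots,n\}$, $k_0=m$ and $T=S$. Let $\ell_s$ be the logarithmic density at stage $s$. Given $\alpha$, the number $\#\alpha_{V_s}$ is binomial, and $|\alpha_{V_s}|-\#\alpha_{V_s}$ has mean at most $Ck_s/\log^2m$. So Corollary \ref{END} applies at every stage. With \eqref{MART} and \eqref{EXP}, it shows that every part $\beta$ of $\alpha_{V_s}$ satisfies
\begin{equation}\label{UP}
H(\beta|\cF_s)\leq\E[\#\beta\,\ell_0]+Ck_s\log^2k_s .
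\end{equation}
In the other direction, $\ee_0\geq\E\ell_0+\log Z$, and \eqref{SPLIT} and \eqref{INFO} give
\begin{equation}\label{DOWN}
\ee_{s+1}\geq\ee_s+\sigma_s-C(1+\Delta_s/k)\log m .
\end{equation}
We use these rough bounds to check the hypotheses of Proposition \ref{TRANSFER} for $(s,t)=(0,T)$.

Let $\beta=\alpha_{V_T}$, $r=\#\beta$ and $d=|\beta|$. Conditionally on the sets $V_s$, let $g$ be the density of $(z,d,r)$, and let $f$ be the conditional probability of $\beta$ given $(z,d,r)$. Put
$$Y_1=\ell_T-\ell_0,\qquad Y_2=-\log g,\qquad Y_3=\log\frac{|u(z)|^{q_r}}{f},\qquad Y_4=\log\frac{\int|u|^{q_r}}{\PP(\beta)} .$$
By \eqref{EXP}, \eqref{MART} and \eqref{ROUGHNORM}, the last applied to the $d$-homogeneous component of $P(\cdot,z)$, we have $\E[(r+1)Y_i^+]\leq Ck\log^2m$ for each $i$.

Since $\ell_T=\log(fg/|u|^2)$, we have the identity
$$-\log f=r(\ell_0+Y_1+Y_2)+(r+1)Y_3 .$$
The left-hand side has mean at least $k\ee_T-2\log(m+1)$, and $\E[r\ell_0]\leq k\E\ell_0$. Let $G$ be the event $\{r\geq k/4\}$. Then \eqref{DOWN} yields
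\begin{equation}\label{NEG}
\E\big[\one_G(Y_1^-+Y_2^-+Y_3^-)\big]\leq C\log^2m+C\Delta(\log m)/k .
\end{equation}
We have $\PP(G^c)\leq e^{-k/16}$. Also $\|Y_1^-\|_2\leq Cm^2$, because $\ell_0\leq\lambda_*+Cm^2$ and $\E e^{\lambda_*-\ell_T}\leq1$. As $\Delta=-\E Y_1$, it follows that $\Delta\leq C\log^2m$. This proves (a), and (b) is clear.

Next, $-2\,\E\log|u|\leq\E\ell_T+k\ee_T\leq Chk$ by \eqref{UP}. On $G$ we take $q=q_r$. The relative entropy in (c) is then $Y_4-\E[Y_2+Y_3|\beta]$, and its contribution is at most $C\log^2m$ by \eqref{NEG}. On $G^c$ we take $q=2$. By \eqref{MART}, the relative entropy is then at most
$$Cm^2+\log\big(e^{\lambda_*}\|u\|_2^2/\PP(\beta)\big),$$
so its $L^2$ norm is at most $Cm^2$ and its contribution is at most $1$. This proves (c).

It remains to estimate $\cL$. Comparing \eqref{UP} with \eqref{DOWN} gives $\sigma_s\leq C\log^2m$. Now consider the part $\alpha_{V_{s+1}\setminus\Gamma_s}$ at stage $s+1$. By \eqref{CHEAP}, \eqref{INFO} and \eqref{DOWN}, its entropy given $\cF_{s+1}$ is at least
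$$k_{s+1}(\E\ell_0-2h_0\theta_s-C\log^2m).$$
By \eqref{UP}, it is at most
$$k_{s+1}(\E\ell_0-h\theta_s/2+C\log^2m).$$
Hence $\theta_s\leq C(\log^2m)/h$, and $\cL\leq C+C(\log^4m)/h\leq C$.

Proposition \ref{TRANSFER} with $X=\alpha_{V_1}$ and $Y=0$, followed by \eqref{UP}, gives
$$\E\ell_0+\log Z\leq\ee_0\leq\ee_T+C\leq\E\ell_0+C\log^2k .$$
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TAIL}]
Write $q=q_m$. Cauchy's inequality gives
\begin{equation}\label{BERN}
\sum_j|\partial_jP|\leq em\quad\text{on }\TT^n .
\end{equation}
Let $g_j=\|\partial_jP\|_2$, which we may assume positive. By \eqref{BERN} and \eqref{HYPER}, $\sum_jg_j\leq\Omega:=4^m$. Let $g_*(\alpha)$ be the minimum of $g_j$ on the support of $\alpha$. Then $\sum_\alpha|a_\alpha|^2/g_*(\alpha)\leq\Omega$ and $\sum_\alpha g^\alpha\leq\Omega^m$. By H\"older's inequality,
$$\sum_\alpha|a_\alpha|^q\big(g^\alpha/g_*(\alpha)^m\big)^{1/(m+1)}\leq\Omega^2 .$$
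So the monomials on whose support $\log g_j$ varies by more than $\Theta=2(m+1)\log\Omega$ contribute at most $1$.

Cut the real line into intervals of length $2\Theta$, with a random origin, and group the variables into classes $J$ according to the interval containing $\log g_j$. Each remaining monomial lies in a single class with probability at least $\frac12$. Thus, for a suitable origin, it suffices to estimate the restrictions $P_J$ of $P$ to the classes.

Multiplying the classes by independent $m$-th roots of unity and averaging shows that $\sum_J\|P_J\|_\infty=\|\sum_JP_J\|_\infty\leq1$. Put $s_J=\|P_J\|_\infty+\Omega^{-1}\sum_{j\in J}g_j$. Then $\sum_Js_J\leq2$, and
$$\operatorname{card}(J)\,\|P_J\|_2^2\leq e^{2\Theta}\Big(\sum_{j\in J}g_j\Big)^2\leq e^{Cm^2}s_J^2 .$$

If $s_J\geq e^{-m}$, the coefficients under consideration give coefficients of $P_J/s_J$ with $\lambda_\alpha\geq\log^4m$. By Proposition \ref{SMALL}, they contribute at most $s_J^q\exp(C(\log\log m)^2)$. If $s_J<e^{-m}$, all the coefficients of $P_J$ together contribute at most $(\bpol s_J)^q\leq s_J$, since $\bpol\leq e^{m/8}$ by \cite{BPS}. We conclude by summing over $J$.
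\end{proof}

\section{Tetrahedral polynomials}\label{SECTETRA}

We now prove Theorem \ref{MAIN}. Let $P$ be tetrahedral with $\|P\|_\infty\leq1$, so that $\eta=1$. Theorem \ref{TAIL} takes care of the coefficients with $\lambda_\alpha\geq2\log^4m$. Those with $\lambda_\alpha\leq A\sqrt{\log m}$ contribute at most $\exp(A\sqrt{\log m})$, where $A\geq1$ is a constant to be fixed at the end. So it suffices to prove that $\log Z\leq C\sqrt{\log m}$ when
$$\cE=\{\alpha:\ h-1\leq\lambda_\alpha<h\},\qquad A\sqrt{\log m}\leq h\leq2\log^4m+1 .$$
By \eqref{GIBBS},
\begin{equation}\label{START}
H(\alpha)\geq m(h-1),\qquad\ell_0\leq h^*:=\max(h-\log Z,h/2).
\end{equation}
Put $h_1=h/10$, so that $c_0h_1=3h_0$.

\subsection*{The marginals}
Apply Lemma \ref{AFFINE} to $u=\partial_jP$ with $\nu=\mu$. By Jensen's inequality,
$$\|u\|_1=\|u\|_2^2\int|u|^{-1}d\mu\geq\|u\|_2^{2-c_0}.$$
The numbers $x_j=\PP(\alpha_j=1)$ add up to $m$, and $x_j\leq e^h\|\partial_jP\|_2^2$. So \eqref{BERN} gives $\sum_jx_j^{1-c_0/2}\leq e^{h+1}m$. By Jensen's inequality again,
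\begin{equation}\label{MARG}
\sum_jH(\alpha_j)\leq\sum_jx_j\log(e/x_j)\leq Cmh .
\end{equation}

\subsection*{The auxiliary sets}
Let $\{1,\dots,n\}=U_0\supset U_1\supset\dots\supset U_S$ be obtained by independent halvings. Let $c_1\leq1/20$ be a small constant, to be fixed below. Choose $0=s_0<s_1<\dots<s_W=S$ such that
$$3\log_2h\leq s_w-s_{w-1}\leq c_1h_0,\qquad W\leq1+C(\log m)/h .$$
Put $S_w=U_{s_w}$ and $m_w=2^{-s_w}m$.

We now use the pinning argument of \cite{Mo,RT}. Let $T_1,T_2,\dots$ be independent copies of $S_w$, and let $G(i)$ be the mean of $\sum_jH(\alpha_j|\alpha_{T_1\cup\dots\cup T_i})$. By \eqref{MARG}, there is $i\leq Ch$ with $G(i)-G(i+1)\leq m$. Let $R_w$ be distributed as $T_1\cup\dots\cup T_i$, independently of everything else. Averaging over the sets, we have
\begin{equation}\label{PIN}
\sum_{j\in S_w}H(\alpha_j|\alpha_{R_w})-H(\alpha_{S_w}|\alpha_{R_w})\leq\sum_{j\in S_w}I(\alpha_j;\alpha_{S_w\setminus\{j\}}|\alpha_{R_w})\leq2^{-s_w}\big(G(i)-G(i+1)\big)\leq m_w .
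\end{equation}
A given variable belongs to $R_{>w}=\bigcup_{v>w}R_v$ with probability at most $2^{-s_w}/h$. Define
$$E_w=\big\{j:\ \PP(\alpha_j=1|R_w,\alpha_{R_w})>e^{-h_1}\big\},\qquad J_w=\bigcup_{v\geq w}E_v,\qquad J_{W+1}=\emptyset .$$
These sets depend on $\alpha$ and on the $R_v$, but not on the $U_s$. Put
$$\rho_w=\E|\alpha_{J_w\setminus J_{w+1}}|/m,\qquad\rho=\sum_w\rho_w=\E|\alpha_{J_1}|/m .$$

\subsection*{The process}
It has $W$ rounds. After round $w$ the hidden set is $N_w=S_w\cup R_{>w}$. We let $\cZ_w$ be generated by the sets $R_v$, the sets $U_s$ with $s\leq s_w$, and the values revealed so far. Round $w$ has three steps.

(i) Multiply the coefficient of each monomial $z^\beta$ of the current polynomial by $\chi(|\beta_{S_{w-1}}|)$, where
$$\chi(d)=\frac13\Big(\Big(1-\frac d{4m_{w-1}}\Big)^++e^{-d^2}\Big).$$
The first term is a Fej\'er multiplier, so the norm remains at most $1$. The new polynomial satisfies the bound in (b) of Proposition \ref{TRANSFER}, with $k_0=m_{w-1}$, on the variables of $S_{w-1}$. The state is unchanged, and $\ell$ increases by $-2\log\chi(|\alpha_{S_{w-1}}|)$. This has bounded $L^2$ norm, because $|\alpha_{S_{w-1}}|$ is binomial with mean $m_{w-1}$.

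(ii) Put $V_0=S_{w-1}\setminus(J_{w+1}\cup R_{>w})$ and $N=N_w\setminus V_0$. Reveal $N_{w-1}\setminus(N\cup V_0)$.

(iii) Run the process of Section \ref{SECHALF} with $V_t=V_0\cap U_{s_{w-1}+t}$, $k_0=m_{w-1}$ and $T=s_w-s_{w-1}$. Here $\cF_0$ is generated by $\cZ_{w-1}$, by $\alpha_{R_{>w}}$, by the sets $U_s\setminus V_0$ with $s\leq s_w$, by $\alpha_N$, and by the values revealed in (ii).

\smallskip
The order of revelation depends on $\alpha$ only through $\alpha_{R_{>w}}$, which stays hidden during the round. By \eqref{MART} and \eqref{EXP}, at all times
\begin{equation}\label{ELL}
\|(\ell-h^*)^+\|_2\leq CW,\qquad\text{and so}\qquad0\leq\E\ell\leq k .
\end{equation}
Thus $\sum_i\E\delta_i\leq k$ in each round, which gives (a). By the chain rule, \eqref{ELL} also gives the second half of (c), with $q=2$. Finally, $-2\,\E\log|u|$ is at most $\E\ell$ plus the entropy of the hidden coordinates of $\alpha$, and this is at most $Chk_t$ by \eqref{MARG}. So Proposition \ref{TRANSFER} applies in each round, for all $s<t$.

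\begin{lemma}\label{KEEP}
Every part $\gamma$ of $\alpha_{S_w\setminus E_w}$ satisfies $H(\gamma|\cZ_w)\geq3h_0\E|\gamma|-Cm_w$.
\end{lemma}

\begin{proof}
We condition on the auxiliary sets and average over them. Since $\gamma$ avoids $E_w$,
$$H(\alpha_{S_w}|\gamma,\alpha_{R_w})\leq\E\sum_{j\in S_w,\ \gamma_j=0}\log\frac1{\PP(\alpha_j|\alpha_{R_w})}\leq\sum_{j\in S_w}H(\alpha_j|\alpha_{R_w})-h_1\E|\gamma| .$$
With \eqref{PIN}, this gives $H(\gamma)\geq h_1\E|\gamma|-m_w$.

For the current polynomial $P$, consider the vector-valued tetrahedral polynomials
$$u_\gamma(z)=\big(2^{-|\beta_{S_w}|/2}P_{N_w,\beta}(z)\big)_{\beta\geq\gamma},$$
where $\gamma$ is supported in $S_w$. They satisfy $|u_\gamma|\leq1$ on the torus and $\sum_\gamma\|u_\gamma\|_2^2\leq1$. Let $\mathcal D$ be the relative entropy of the law of $(\gamma,z)$ with respect to the measure with density $|u_\gamma(z)|^2$. By data processing and \eqref{ELL}, $\mathcal D\leq\E\ell+m_w\leq2m_w$.

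Apply Lemma \ref{AFFINE} to $u_\gamma$ and to the law of $z$ given $\gamma$. By the chain rule, the mean error term is at most $C\mathcal D$. Therefore
$$-H(\gamma|z)-\mathcal D\leq\E\log|u_\gamma(z)|^2\leq c_0\,\E\log\|u_\gamma\|_2^2+C\mathcal D\leq-c_0H(\gamma)+C\mathcal D .$$
The lemma follows because $c_0h_1=3h_0$.
\end{proof}

\subsection*{One round}
We follow the two quantities
$$\mathsf a_w=\frac{H(\alpha_{S_w\setminus J_{w+1}}|\cZ_w)}{m_w},\qquad\mathsf b_w=\frac{H(\alpha_{S_w\setminus J_1}|\cZ_w)}{m_w}.$$

\begin{lemma}\label{ROUND}
If $c_1$ is small enough, then $\mathsf a_w+\mathsf b_w\geq\mathsf a_{w-1}+\mathsf b_{w-1}-h_0\rho_w-C$.
\end{lemma}

\begin{proof}
Passing from $\cZ_{w-1}$ to $\cF_0$ gives at most $Cm_{w-1}$ information about $\alpha$. Indeed, the sets $U_s$ give none, the coordinates $\alpha_N$ are controlled by \eqref{MARG}, and the values revealed in (ii) are controlled by \eqref{INFO}. Since $\alpha_{S_{w-1}\setminus J_w}$ is a part of $\alpha_{V_0\cup R_{>w}}$, we get
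$$\ee_0\geq\mathsf a_{w-1}-C,\qquad H(\alpha_{V_0\setminus J_1}|\cF_0)\geq k_0(\mathsf b_{w-1}-C).$$
The last entropy is at most $2H(\alpha_{V_1\setminus J_1}|\cF_0')$. As $\cZ_w\subset\cF_T$, Proposition \ref{TRANSFER} gives
\begin{equation}\label{B}
\mathsf b_w\geq\mathsf b_{w-1}-\cL-C .
\end{equation}

Choose $s<T$ maximizing $\theta_s+\sigma_s/h_0$, and call the maximum $\theta$. Then $\cL\leq C+CT\theta$, with constants independent of $c_1$. Two applications of Proposition \ref{TRANSFER} with $Y=0$, together with \eqref{SPLIT}, give
\begin{equation}\label{A1}
\ee_s\geq\ee_0-\cL,\qquad\mathsf a_w\geq\ee_T\geq\ee_s+\sigma_s-\cL .
\end{equation}

Now let $Y=\alpha_{\Gamma_s\setminus E_w}$ and $\gamma=Y_{V_T}$. Put
$$\theta'=\E|Y|/k_{s+1}=\E|\gamma|/m_w .$$
We have $\theta'\geq\theta_s-\rho_w$, because $V_0\cap E_w\subset J_w\setminus J_{w+1}$. Since $\gamma$ is a part of $\alpha_{S_w\setminus J_{w+1}}$,
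$$m_w\mathsf a_w\geq H(\gamma|\cZ_w)+H(\alpha_{V_T}|\gamma,\cF_T)-m_w .$$
We bound the first entropy by Lemma \ref{KEEP}, and the second by Proposition \ref{TRANSFER} and \eqref{CHEAP}. This gives
\begin{equation}\label{A2}
\mathsf a_w\geq\ee_s-\sigma_s+h_0\theta'-\cL-C .
\end{equation}
Averaging the bounds for $\mathsf a_w$ in \eqref{A1} and \eqref{A2}, with weights $\frac23$ and $\frac13$, we find
$$\mathsf a_w\geq\mathsf a_{w-1}+\tfrac13h_0(\theta-\rho_w)-2\cL-C .$$
Add \eqref{B}. For $c_1$ small, $3\cL\leq C+\frac13h_0\theta$, and the lemma follows.
\end{proof}

\subsection*{End of the proof}
The set $J_1$ is determined by the $R_v$ and by $\alpha_{R_{>0}}$, whose entropy is at most $Cm$ by \eqref{MARG}. It has at most $We^{h_1}m\leq e^{2h_1}m$ elements. So, given $J_1$, the entropy of $\alpha_{J_1}$ is at most $2h_1\rho m+m$. By \eqref{START},
$$\mathsf a_0=\mathsf b_0\geq h-2h_1\rho-C .$$
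After the last round the hidden set is $U_S$. Corollary \ref{END} and \eqref{ELL} give
$$\mathsf a_W+\mathsf b_W\leq(2-\rho)h^*+CW+C\log^2k .$$
Summing Lemma \ref{ROUND} over the rounds, we obtain
$$2h-(4h_1+h_0)\rho\leq(2-\rho)h^*+CW+C\log^2k .$$
Since $4h_1+h_0\leq h/2\leq h^*$, the terms containing $\rho$ may be dropped. Therefore
$$h-h^*\leq C\Big(\frac{\log m}h+(\log\log m)^2\Big)\leq C'\sqrt{\log m},$$
where $C'$ does not depend on $A\geq1$. Take $A>2C'$. Then $h^*>h/2$, so that $\log Z=h-h^*\leq C'\sqrt{\log m}$. This proves Theorem \ref{MAIN}. \qed

\end{document}
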